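# Unitarity, precocious scaling and helicity conservation in antiproton–proton scattering

Claude

*Autonomous unpublished manuscript*

## Abstract

The Bessel scaling of the antiproton–proton diffraction peak has been read as evidence for s-channel helicity conservation (SCHC). We determine when this inference is valid, for arbitrary spins and with no cut-off assumed on the partial waves. Unitarity bounds the helicity-flip share of the elastic cross section, and the squared relative distance of the whole amplitude from the optimal state, by $C[\epsilon+T^{2/7}+1/(L+1)]$. Here $\epsilon$ measures the departure from the Rarita–Schwed limit for $L$ waves, and $T$ is the weight of the Legendre terms above $2L$ in the absorptive unpolarized cross section. All three exponents are optimal. At high energy, absorptive scaling in any forward window therefore implies SCHC. At finite energy we classify the amplitudes with $\epsilon=T=0$. They conserve spin, not helicity, and in $\bar pp$ scattering with $L=1$ and a spin-independent forward amplitude their flip share is exactly 30%.

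## 1 Introduction

Ion, Topor Pop, Petrascu and Popa [1] found that low-energy $\bar pp$ diffraction peaks outside the resonance region follow the curve

$$R_{th}(\tau)=[2J_1(\tau)/\tau]^2 \tag{1}$$

up to $\tau\approx2.5$. The optimal states of ref. [2] have this limiting shape and also conserve helicity. They therefore suggested that SCHC [3] may hold even below 1 GeV/c.

The earlier results closest to this question are the following.

i) The optimal state saturates the Rarita–Schwed inequality [4] for amplitudes with an angular momentum cut-off. In refs. [2,5], scaling and SCHC both follow from the postulate that this state dominates. Neither is derived from the other.

ii) Singh and Roy [6] bounded the absorptive peak by a function of one scaling variable, and Cornille and Martin [7] gave conditions for asymptotic scaling. Following them, Mahoux [8] proved that the absorptive unpolarized cross section has nonnegative Legendre coefficients for all spins.

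iii) Langacker [9] gave a plausibility argument, based on unitarity, for the smallness of the total-flip amplitudes. Bates and Buttimore [10] bounded the forward single-flip amplitude in terms of $\sigma_T$, $\sigma_{el}$ and the slope. Their bound does not vanish at the slope of the optimal state.

We know of no earlier theorem that deduces SCHC from the scaling curve. In this paper we replace the optimal state postulate by unitarity and obtain such a theorem, with sharp rates. Section 2 treats arbitrary spins. Section 3 gives the consequences for $\bar pp$ scattering and the examples that establish sharpness.

## 2 Optimal state analysis without a cut-off

Consider the elastic scattering of particles with spins $s_a,s_b$ at c.m. momentum $p$, and put $s=s_a+s_b$. On the $n$-dimensional helicity space, let $\Lambda$ be the net helicity. Its eigenvalues are $\mu=\mu_a-\mu_b=-s,\dots,s$, with projections $\Pi_\mu$. We write

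$$Z=(-1)^{s-\Lambda},\qquad X^\circ=\sum_\mu\Pi_\mu X\Pi_\mu,\qquad \langle X,Y\rangle={\rm tr}\,X^\dagger Y,\qquad \|X\|^2=\langle X,X\rangle .$$

With $x=\cos\theta$, the Jacob–Wick expansion [11] reads

$$f(\theta)=\frac1p\sum_j(2j+1)\sum_{\mu,\nu}\Pi_\nu f_j\Pi_\mu\,d^j_{\mu\nu}(\theta),\qquad \frac{d\sigma}{d\Omega}=\frac{\|f\|^2}{n}. \tag{2}$$

The matrix $f_j$ is supported on $|\mu|\le j$. Unitarity requires

$$a_j:=(f_j-f_j^\dagger)/2i\ \ge\ f_j^\dagger f_j\ \ge\ 0 .$$

Let $A(\theta)$ be the sum (2) with $f_j/p$ replaced by $a_j$, and let

$$M=A(0)=\sum_j(2j+1)a_j^\circ,\qquad E=\sum_j(2j+1)\|f_j\|^2 .$$

Up to the factor $4\pi/np^2$, ${\rm tr}\,M$ and $E$ are $\sigma_T$ and $\sigma_{el}$. We assume $0<\sigma_T<\infty$. The absorptive scaling function and the scaling variable are

$$R(x)=\frac{\|A(\theta)\|^2}{\|M\|^2}=\sum_lc_lP_l(x),\qquad N=\frac{\|M\|^2}{E},\qquad \tau^2=2(1-x)(N-1). \tag{3}$$

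For an absorptive forward amplitude, $N=(4\pi/\sigma_{el})\,d\sigma/d\Omega(1)$ and $\tau$ is the variable of ref. [1]. Note that $N$ contains the full elastic cross section. For a given $L$ we put

$$V=(L+1)^2,\qquad \epsilon=|1-N/V|,\qquad T=\sum_{l>2L}c_l .$$

We shall bound the helicity-flip share of $\sigma_{el}$,

$$\Phi=E^{-1}\sum_j(2j+1)\|f_j-f_j^\circ\|^2 .$$

For $L\in\{s,s+1,\dots\}$, the optimal state with the same forward absorptive part is

$$\hat f_j=i\sum_{|\mu|\le j}\frac{\Pi_\mu M}{V-\mu^2}\quad(j\le L),\qquad \hat f_j=0\quad(j>L).$$

Its squared relative distance from $f$ is

$$\Delta=E^{-1}\sum_j(2j+1)\|f_j-\hat f_j\|^2\ \ge\ \Phi .$$

If $M$ is diagonal in the individual helicities, $\Delta$ bounds every helicity-changing contribution, including those that preserve $\mu$.

We need Mahoux's positivity [8] in an explicit form. Let $Q_l(\mu)=\langle j\,\mu,\,j'\,{-\mu}\,|\,l\,0\rangle$ be the Clebsch–Gordan coefficients.

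**Lemma 1.** 
$$\|M\|^2c_l=\sum_{j,j'}(2j+1)(2j'+1)\,\big\|a_j^{1/2}ZQ_l(\Lambda)\,a_{j'}^{1/2}\big\|^2 . \tag{4}$$

*Proof.* In $\|A\|^2$, the product $d^j_{\mu\nu}d^{j'}_{\mu\nu}$ multiplies ${\rm tr}(a_{j'}\Pi_\nu a_j\Pi_\mu)$. Insert
$$d^j_{\mu\nu}d^{j'}_{\mu\nu}=(-1)^{\mu-\nu}\sum_lQ_l(\mu)Q_l(\nu)P_l .$$
The sums converge absolutely because ${\rm tr}\,M<\infty$. ∎

Thus $c_l\ge0$ and $\sum c_l=1$. The $Q_l$ are orthonormal vectors indexed by $|\mu|\le m=\min(j,j')$. The top vector $Q_{j+j'}$ is proportional to $\sqrt{w(\mu)}$, where

$$w(z)=\frac{\Gamma(j+1)^2\,\Gamma(j'+1)^2}{\prod_\pm\Gamma(j+1\pm z)\Gamma(j'+1\pm z)}=\prod_{k\ge1}\Big(1-\frac{z^2}{(j+k)^2}\Big)\Big(1-\frac{z^2}{(j'+k)^2}\Big). \tag{5}$$

Multiplication by $\mu$ is a component of a vector operator, so it changes $l$ by at most one. Hence

$$\sqrt w\,q\in{\rm span}\{Q_l:\ l>j+j'-H\}\quad\text{for every polynomial $q$ of degree}<H. \tag{6}$$

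### 2.1 Exact scaling

For integer $L\ge0$, the normalized reproducing kernel is

$$K_L(x)=\frac1V\sum_{l\le L}(2l+1)P_l(x)=\frac{P_L^{(1,0)}(x)}{L+1}.$$

Its square is the $\mu=0$ optimal curve of refs. [1,2]. When $N=V$ it has the same slope in $\tau^2$ as (1), and it tends to (1) as $L\to\infty$.

**Theorem 1.** *Let $L\ge0$ be an integer and let $T=0$.*

*i) Then $f_j=0$ for $j>L+s$, and*

$$N\le V,\qquad \Phi\le1-\frac{N}{(L+s+1)^2}. \tag{7}$$

*ii) One has $N=V$ if and only if*

$$p\,f(\theta)=i\,K_L(x)\,M\,e^{i\theta S_y}, \tag{8}$$

*where $S_x,S_y,S_z$ are angular momentum matrices on the range of $M$ that commute with $M$ and have $S_z=\Lambda$. In this case $R=K_L^2$.*

Part i) is a converse, under unitarity, of Yang's theorem on the degree of angular distributions [12]. The inequality $N\le V$ is classical for nonnegative polynomials [13] and is the spherical analogue of Turán's problem for the ball [14].

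The amplitude (8) describes a grey disc that conserves the spin $\mathbf S$. Each orbital wave $l\le L$ has absorption $M/V$, so (8) is unitary whenever $M\le V$. It conserves helicity only if $\Lambda=0$ on the range of $M$.

*Proof of i).* Let $j>L+s$ and take $j'=j$ in (4). By (6),
$$a_j^{1/2}Z(\sqrt w\,q)(\Lambda)\,a_j^{1/2}=0\quad\text{whenever }\deg q\le2s .$$
Choose $q$ so that $Z\sqrt w\,q=1$ on the spectrum of $\Lambda$. Then $a_j=0$, and unitarity gives $f_j=0$. The Schwarz inequality now yields
$$\|M\|^2\le(L+s+1)^2\sum_j(2j+1)\|a_j^\circ\|^2 ,$$
which is the bound on $\Phi$.

The Gauss–Radau formula is exact for polynomials of degree $2L$. Its nodes are $1$ and the $L$ simple zeros $x_k\in(-1,1)$ of $K_L$, and its weights are positive. Therefore

$$\frac1N\ \ge\ c_0=\frac1V+\sum_k w_kR(x_k)\ \ge\ \frac1V ,\qquad w_k>0. \tag{9}$$

*Proof of ii).* The form (8) gives $R=K_L^2$ and $N=V$. Conversely, equality in (9) forces $f_j=ia_j$ and $R(x_k)=0$. As $R\ge0$, these zeros are double, so $R=K_L^2$.

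For $g\in SU(2)$, with rotation matrices $\mathcal D^j(g)$, define

$$\Psi(g)\xi=\bigoplus_j\sqrt{2j+1}\sum_\mu a_j^{1/2}\Pi_\mu\xi\otimes\mathcal D^j(g)|j\mu\rangle .$$

Then $\Psi(g)^\dagger\Psi(g')=\mathcal A(g^{-1}g')$ for a real-analytic function $\mathcal A$, with $\mathcal A(e^{i\theta J_y})=A(\theta)$. Also $\Psi(ge^{i\varphi J_z})=\Psi(g)e^{i\varphi\Lambda}$. Hence $W(\mathbf n)=\Psi(g)\Psi(g)^\dagger$ depends only on $\mathbf n=g\hat z$, and

$${\rm tr}\,W(\mathbf n)W(\mathbf n')=\|M\|^2K_L(\mathbf n\cdot\mathbf n')^2 .$$

Integrating against spherical harmonics in both variables gives $\|\int Y_{lm}W\|^2=0$ for $l>2L$. So the entries of $W$ are polynomials of degree at most $2L$ on the sphere.

Fix $g,g''$ with $\mathbf n''\ne\pm\mathbf n$, and consider

$$\Psi(g)^\dagger W(\mathbf n')\Psi(g'')=\mathcal A(g^{-1}g')\,\mathcal A(g'^{-1}g'')$$

as a polynomial in $\mathbf n'$. It vanishes on the $2L$ distinct circles $\mathbf n\cdot\mathbf n'=x_k$ and $\mathbf n''\cdot\mathbf n'=x_k$.

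A polynomial on the sphere that vanishes on a circle is divisible by the corresponding linear factor, and its degree drops by one. (To see this, expand it in the azimuth about the axis of the circle.) Our polynomial is therefore $K_L(\mathbf n\cdot\mathbf n')K_L(\mathbf n'\cdot\mathbf n'')$ times a matrix independent of $\mathbf n'$.

Evaluate this matrix at $g'=g$ and at $g'=g''$, and write $K(g)=K_L(\hat z\cdot g\hat z)$. By continuity we obtain, for all $g_1,g_2$,

$$M\mathcal A(g_1)=\mathcal A(g_1)M,\qquad K(g_1g_2)\,\mathcal A(g_1)\mathcal A(g_2)=K(g_1)K(g_2)\,M\mathcal A(g_1g_2).$$

Since $\ker\Psi(g)=\ker M$, we may work on the range of $M$. Near the identity, $U=M^{-1}\mathcal A/K$ is multiplicative and satisfies $U(g^{-1})=U(g)^\dagger$. As $SU(2)$ is simply connected, $U$ extends to a unitary representation, and analyticity gives $\mathcal A=KMU$ everywhere. Finally $U(e^{i\varphi J_z})=e^{i\varphi\Lambda}$, which proves (8). ∎

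### 2.2 Approximate scaling

From here on, $c$ and $C$ denote positive constants depending only on $s$. Our main result is the following.

**Theorem 2.** *For every unitary amplitude and every $L\in\{s,s+1,\dots\}$,*

$$\Phi\le\Delta\le C\Big(\epsilon+T^{2/7}+\frac1{L+1}\Big). \tag{10}$$

Thus two numbers taken from the unpolarized cross sections control the shape of the peak, the dispersive part and the helicity flips together.

The proof compares partial waves just above $L$ with those just below. For $X,Y\ge0$ put

$$g_r(X,Y)=\|X^{1/2}Z\Lambda^rY^{1/2}\|^2={\rm tr}(XZ\Lambda^rY\Lambda^rZ),$$

which is bilinear in $X,Y$. Put also $\gamma=2s+1$ and

$$\omega_{jj'}=\sum_{l>2L}\|a_j^{1/2}ZQ_l(\Lambda)a_{j'}^{1/2}\|^2 .$$

**Lemma 2.** *There is a $c_*>0$, depending only on $s$, with the following property. Let $m=\min(j,j')$, and let $H$ be an integer with $\gamma\le H\le c_*m$ and $j+j'-H\ge2L$. Then*

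$$g_r(a_j,a_{j'})\le C\,(m/H)^{r+1/2}\,\omega_{jj'},\qquad r=0,1,\dots,2s+2 .$$

*Proof.* By (6) and the Schwarz inequality, it suffices to find $v=\sqrt w\,q$ with $\deg q<H$ such that

$$v(\mu)=\mu^r\quad(|\mu|\le s),\qquad \sum_{|\mu|\le m}v(\mu)^2\le C(m/H)^{r+1/2}.$$

Let $d$ be the largest odd integer with $\gamma d\le H$, and let $\ell^2=2\gamma(m+1)/d$. Then $\ell^2$ is comparable to $m/H$, and $\ell$ is as large as we wish if $c_*$ is small. Define

$$\chi(z)=\left[\frac{\sin(d\arcsin y)}{d\,y}\right]^{\gamma},\qquad y=\frac z{d\,\ell}.$$

The numerator is, up to sign, a Chebyshev polynomial. So $\chi$ is a polynomial of degree $\gamma(d-1)$.

For real $|z|\le m$, eq. (5) gives $w\le e^{-z^2/(m+1)}=e^{-2\gamma dy^2}$. The modulus of the numerator is at most $\min(1,d|y|)$ for $|y|\le1$, and at most $(2|y|)^d\le e^{dy^2}$ for $|y|>1$. In both cases

$$w\chi^2\le\min\{1,(\ell/|z|)^{2\gamma}\}. \tag{11}$$

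Next, $w\chi^2=\prod_k(1-z^2/z_k^2)$ with real $z_k$. By (5) and the cubic term of the sine,

$$\sum_kz_k^{-2}\le\frac2m+\frac{\gamma}{3\ell^2}\le\frac C{\ell^2}.$$

Therefore $1/(\sqrt w\chi)$ is analytic and bounded by 2 in a disc $|z|\le c\ell$. We choose $c_*$ so that $s\le c\ell/2$, $\ell\ge1$ and $m\ge s$.

Let $q_1$ be the polynomial of degree at most $2s$ that interpolates $z^r/(\sqrt w\chi)$ at $z=-s,\dots,s$. Cauchy's formula bounds its divided differences of order $k$ by $C\ell^{r-k}$. Newton's formula then gives

$$|q_1(z)|\le C\ell^r(1+|z|/\ell)^{2s}.$$

Take $q=\chi q_1$, whose degree is less than $\gamma d\le H$. By (11), $\sum v^2\le C\ell^{2r+1}$. ∎

**Lemma 3.** *Let $X,Y\ge0$, and let $B=B^\dagger$ commute with $\Lambda$. With $\vartheta=(1-1/(2\gamma^2))^{1/2}<1$ and $g_r=g_r(X,Y)$,*

$$2\langle B,X\rangle\le\vartheta\big(\|X\|^2+\|B-Y\|^2\big)+4\big[g_0(X,X)+g_0+g_1+\sqrt{g_0g_2}\,\big].$$

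*Proof.* Put $\kappa=\gamma^{-2}$, $X'=X-\kappa[\Lambda,[\Lambda,X]]$ and $\tilde Y=ZYZ$. Since $B$ commutes with $\Lambda$,

$$\langle B,X\rangle=\langle B-\tilde Y,X'\rangle+\langle\tilde Y,X'\rangle,\qquad\|B-\tilde Y\|=\|B-Y\| .$$

Expanding the commutators and applying the Schwarz inequality gives

$$\langle\tilde Y,X'\rangle\le g_0+2\kappa g_1+2\kappa\sqrt{g_0g_2}.$$

The block $\Pi_\nu X\Pi_\mu$ appears in $X'$ with the factor $1-\kappa(\mu-\nu)^2\in[0,1]$. The blocks with odd $\mu-\nu$ have total squared norm $[\|X\|^2-g_0(X,X)]/2$. Hence

$$\|X'\|^2\le\vartheta^2\|X\|^2+\tfrac\kappa2\,g_0(X,X).$$

To finish, use $2\langle B-\tilde Y,X'\rangle\le\vartheta\|B-Y\|^2+\|X'\|^2/\vartheta$. ∎

*Proof of Theorem 2.* We use only $a_j\ge0$, so we may rescale $f$ until $B=M/V$ has norm one. Then $E=V^2/N$, and Lemma 1 gives

$$\sum_{j,j'}(2j+1)(2j'+1)\,\omega_{jj'}=V^2T. \tag{12}$$

Since $\sum(2j+1)\|\hat f_j\|^2\le CV$, we always have $\Delta\le C(1+\epsilon)$. We may therefore assume that $\epsilon\le1/2$, and that $T$ and $1/L$ are below any fixed constant.

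*a) Reduction to the waves above $L$.* Put

$$D=\sum_j(2j+1)\|f_j-iB\,1_{j\le L}\|^2,\qquad\Theta=\sum_{j>L}(2j+1)\langle B,a_j\rangle .$$

The sequences $\hat f_j$ and $iB\,1_{j\le L}$ differ by at most $C$ in this norm, so $\Delta\le C(D+1)/V$. Moreover $\sum_j(2j+1)\langle B,a_j\rangle=V$ and $\sum_{j\le L}(2j+1)\le V$. Expanding $D$ therefore gives

$$D\le E-V+2\Theta\le2\epsilon V+2\Theta. \tag{13}$$

Every term of $\Theta$ is nonnegative. Fix $0<u\le\min(1/4,c_*/2)$ so small that

$$\vartheta'=\vartheta\,\frac{1+2u}{1-2u}<1 .$$

*b) Distant waves.* For $j,j'>(1+u)L$, apply Lemma 2 with $H=\lfloor um\rfloor$. Each $\Pi_\mu$ is a fixed linear combination of the $Z\Lambda^r$ with $r\le2s$, so

$$\langle a_j^\circ,a_{j'}^\circ\rangle=\sum_\mu\|a_j^{1/2}\Pi_\mu a_{j'}^{1/2}\|^2\le C\omega_{jj'} .$$

By (12), $\|\sum_{j>(1+u)L}(2j+1)a_j^\circ\|^2\le CV^2T$. These waves contribute at most $CV\sqrt T$ to $\Theta$.

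*c) Waves near the edge.* Let $H$ be an integer with $\gamma\le H\le uL$, and put $h=H/L$. Let $X_k$ be the mean of $a_j$ over the block

$$I_k=\{j:\ L+kH<j\le L+(k+1)H\}.$$

The blocks with $0\le k<\lceil uL/H\rceil$ cover the remaining waves in $\Theta$. For $k\ge2$ we pair $I_k$ with the inner block $I_{1-k}$. On all these blocks, $(2j+1)/(2L+1)$ lies in $[1-2u,1+2u]$.

Let $\Omega_{kk'}$ be the mean of $\omega_{jj'}$ over $I_k\times I_{k'}$. If $k+k'\ge1$, Lemma 2 applies to every pair in this product. Together with (12), this gives

$$g_r(X_k,X_{k'})\le Ch^{-r-1/2}\,\Omega_{kk'},\qquad \sum_{k,k'}\Omega_{kk'}\le CT/h^2 ,$$

where the sum runs over the blocks in use. For $k\ge2$, Lemma 3 now yields

$$2\langle B,X_k\rangle\le\vartheta\big(\|X_k\|^2+\|B-X_{1-k}\|^2\big)+Ch^{-3/2}(\Omega_{kk}+\Omega_{k,1-k}).$$

For $k=0,1$ we use $2\langle B,X_k\rangle\le\vartheta\|X_k\|^2+1/\vartheta$. The blocks are disjoint, so convexity gives

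$$(1-2u)(2L+1)H\Big[\sum_{k\ge0}\|X_k\|^2+\sum_{k\ge2}\|B-X_{1-k}\|^2\Big]\le D .$$

Multiply the bounds on $2\langle B,X_k\rangle$ by $(1+2u)(2L+1)H$, sum over $k$, and add the result of b). This gives

$$2\Theta\le\vartheta'D+CV\big(h+Th^{-5/2}+\sqrt T\big).$$

Since $\vartheta'<1$, the first term can be absorbed into the left side of (13). The choice $H=\max(\gamma,\lceil LT^{2/7}\rceil)$ proves (10). ∎

### 2.3 Scaling in a forward window

Data test eq. (1) only on a finite range of $\tau$. Asymptotically, that is enough.

**Theorem 3.** *Consider a sequence of unitary amplitudes with fixed spins and $N\to\infty$. Suppose that $R\to R_{th}$ uniformly on $0\le\tau\le\tau_0$, for some $\tau_0>0$. Then $\Delta\to0$, where $L$ is the admissible value nearest to $\sqrt N-1$. In particular, the helicity-flip and dispersive shares of $\sigma_{el}$ tend to zero.*

*Proof.* For a scale $\rho$, let $\mathcal P$ be the probability measure on the plane that spreads the mass $c_l$ uniformly over the circle of radius $(l+\frac12)/\rho$. Hilb's formula [13, Theorem 8.21.6] gives

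$$P_l(\cos\theta)=J_0\big((l+\tfrac12)\theta\big)+O(\theta^2),$$

uniformly in $l$ for $\theta\le\pi/2$. The Fourier transform of $\mathcal P$ is therefore

$$\hat{\mathcal P}(\mathbf q)=R\big(\cos(|\mathbf q|/\rho)\big)+O(|\mathbf q|^2/\rho^2). \tag{14}$$

Take $\rho=\sqrt N$. For $|\mathbf q|<\tau_0$, the transforms converge to $R_{th}(|\mathbf q|)$. This is the transform of the law $\mathcal P_0$ of the difference of two independent points, each uniform on the unit disc.

Convergence near the origin makes the sequence tight. Every weak limit has the same transform as $\mathcal P_0$ near the origin, and hence the same moments. A compactly supported law is determined by its moments, so $\mathcal P\to\mathcal P_0$.

Since $\mathcal P_0$ has no mass at radii $\ge2$, we obtain $T\to0$. Also $\epsilon\to0$, and Theorem 2 applies. ∎

The hypothesis holds if the full cross section scales in the window and the dispersive part is negligible there. Nothing is assumed at larger angles.

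## 3 Results on $\bar pp$ elastic scattering (precocious scaling)

Here $n=4$, $s=1$, and the net helicities are $1,0,0,-1$.

**a) Exact scaling forces helicity flips.** Let the forward absorptive amplitude be spin independent, $M\propto1$, and let $\epsilon=T=0$. The representation in Theorem 1 must be a triplet plus a singlet. With $z=(1-x)/2$, the flip probability at angle $\theta$ is

$$1-\tfrac14\big[1+x^2+2(1-z)^2\big]=2z-\tfrac32z^2 .$$

The norm and the recurrence relation of $P_L^{(1,0)}$ give the following means over the angular distribution $K_L^2$:

$$\langle z\rangle=\frac1{2(L+1)},\qquad\langle z^2\rangle=\frac{L+1}{(2L+1)(2L+3)}.$$

Every such amplitude therefore has

$$\Phi=\frac1{L+1}-\frac{3(L+1)}{2(2L+1)(2L+3)}. \tag{15}$$

For $L=1,2,3$ this is $3/10$, $43/210$ and $13/84$.

**b) An unpolarized test of SCHC.** Let $M\propto1$, $L\ge1$ and $T=0$, and suppose that each $a_j$ commutes with $\Lambda$. The term $l=2j=2j'$ of (4) then forces $a_j=0$ for $j>L$. The Schwarz inequality in each helicity channel gives

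$$N\le\frac{2V(V-1)}{2V-1}.$$

Equality holds for the helicity-conserving optimal state, whose curve is the average of the $\mu=0$ and $|\mu|=1$ optimal curves. For example, a quadratic absorptive angular distribution with $24/7<N\le4$ excludes SCHC.

**c) All three exponents in (10) are optimal.** In eq. (15), $\epsilon=T=0$ and $\Phi\sim5/(8L)$. This settles the last term.

For the other two terms, let $S_x$ be the spin-one matrix on the triplet helicity states, extended by zero on the singlet. Take $f_j=ia_j$. The following examples respect parity and time reversal and have no singlet–triplet mixing.

For the first term, take
$$a_0=\tfrac12\Pi_0,\qquad a_j=\tfrac12(1+\eta S_x)\quad(1\le j\le L),$$
with $0<\eta<1$ and no higher waves. Then $T=0$. As $L\to\infty$, both $\Phi$ and $\epsilon$ tend to $\eta^2/(2+\eta^2)$.

For the second term, let $\Gamma_\pm,\Gamma_0$ be the eigenprojections of $S_x$. They satisfy $Z\Gamma_\pm Z=\Gamma_\mp$ and $Z\Gamma_0Z=\Gamma_0$. For small $h>0$, take $a_0=\Pi_0$ and $a_j=a(j/L)$ for $j\ge1$, where

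$$a(b)=\Gamma_+1_{b\le1+h}+\Gamma_0\,1_{b\le1}+\Gamma_-1_{b\le1-h}.$$

We have $\Gamma_+^\circ=\Gamma_-^\circ$ and $\|\Gamma_\pm-\Gamma_\pm^\circ\|^2=5/8$. As $L\to\infty$,

$$M/L^2\to1+2h^2\Gamma_+^\circ,\qquad E/L^2\to4+2h^2,\qquad \Phi\to\frac{5h}{8+4h^2},$$

and the limit of $\epsilon$ is $O(h^2)$.

To estimate $T$, put $a(\mathbf b)=e^{-i\varphi\Lambda}a(b)e^{i\varphi\Lambda}$, where $(b,\varphi)$ are the polar coordinates of $\mathbf b$. The Bessel limit of the rotation functions [13, Theorem 8.1.1] shows that $R(\cos(|\mathbf q|/L))$ tends to a multiple of $\|\int a(\mathbf b)e^{i\mathbf q\cdot\mathbf b}d^2b\|^2$. By (14) with $\rho=L$, the measure $\mathcal P$ tends to the law of $\mathbf b-\mathbf b'$ under the normalized weight ${\rm tr}\,a(\mathbf b)a(\mathbf b')$.

On the support of this weight, $|\mathbf b-\mathbf b'|\ge2$ requires $b,b'\in[1-h,1+h]$. It also requires the angle $\alpha$ between $\mathbf b$ and $-\mathbf b'$ to be $O(\sqrt h)$. For $b+b'>2$ we have $a(b)Za(b')=0$, so

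$${\rm tr}\,a(\mathbf b)a(\mathbf b')=\|a(b)e^{i\alpha\Lambda}Za(b')\|^2=O(\alpha^2).$$

Integration gives $\limsup T\le Ch^2h^{3/2}=Ch^{7/2}$. Since $\Phi$ is of order $h$, the exponent $2/7$ cannot be increased.

**d) The hypothesis must concern the absorptive part.** Let $L\ge1$, let $\mathbf S$ be the total spin, and use a fixed spin basis. For directions $\mathbf n,\mathbf n'$ with $x=\mathbf n\cdot\mathbf n'$, take

$$p\,f=i\lambda\,G(x)\big[1+\sqrt2\,\beta\,\mathbf S\cdot(\mathbf n\times\mathbf n')\big],\qquad G=K_L\,\psi,\qquad \psi=[1+\beta^2(1-x^2)]^{-1/2}.$$

The full cross section is exactly proportional to $K_L^2$, and the forward amplitude is imaginary. The spin–orbit term is dispersive.

Write $G=\sum(2l+1)G_lP_l$. In the orbital wave $l$, the eigenamplitudes have imaginary part $\lambda G_l$. Their real part vanishes for $l=0$, and otherwise has modulus at most $\sqrt2\lambda\beta(G_{l-1}+G_{l+1})$.

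To check unitarity, write $\preceq$ for inequality between all Legendre coefficients. This order is preserved under multiplication by a function with nonnegative coefficients. The Taylor series of $\psi$ gives $x^2\psi\preceq C'\psi$, and $xK_L\preceq C'(1+x^2)K_L$, with $C'$ depending on $L$ and $\beta$. Hence $xG\preceq C''G$, so $G_{l-1}+G_{l+1}\le3C''G_l$ for $l\ge1$. The amplitude is therefore unitary for small $\lambda$.

As $\beta\to\infty$, the spin–orbit term carries all of $\sigma_{el}$. As $L\to\infty$ we have $\langle z\rangle\to0$, so the fixed and helicity bases coincide on the peak, where this term changes $\mu$ by one unit. Thus $\Phi$ can be arbitrarily close to 1 while the full cross section scales exactly. The ratio $\sigma_{el}/\sigma_T$ is small in this example.

## 4 Conclusions

The inference from scaling to SCHC proposed in ref. [1] is valid asymptotically, for all spins, when the scaling is absorptive. An arbitrarily small window in $\tau$ suffices, and eq. (10) gives the optimal rates in $\epsilon$, $T$ and $L$.

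At the low energies where the scaling is precocious, the inference fails. For $\bar pp$ scattering with a spin-independent forward amplitude, the exact absorptive curve $K_L^2$ forces the nonzero flip share (15).

We have not evaluated the constant in (10), so the bounds suited to numerical use at small $L$ are those of Theorem 1 and Section 3 a), b). Applying them requires the absorptive cross section, and no new analysis of data has been made here.

## References

[1] D. B. Ion, V. Topor Pop, C. Petrascu and V. Popa, *Precocious scaling in antiproton–proton scattering at low energies*, arXiv preprint (1993).

[2] D. B. Ion and H. Scutaru, Int. J. Theor. Phys. **24**, 355 (1985); D. B. Ion, ibid. **24**, 1217 (1985) and **25**, 1257 (1986).

[3] F. J. Gilman, J. Pumplin, A. Schwimmer and L. Stodolsky, Phys. Lett. **31B**, 387 (1970).

[4] W. Rarita and P. Schwed, Phys. Rev. **112**, 271 (1958).

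[5] D. B. Ion and M. L. D. Ion, arXiv:0710.0742.

[6] V. Singh and S. M. Roy, Phys. Rev. Lett. **24**, 28 (1970).

[7] H. Cornille and A. Martin, CERN report TH-2130 (1976).

[8] G. Mahoux, Phys. Lett. **65B**, 139 (1976).

[9] P. Langacker, Phys. Rev. **D5**, 2864 (1972).

[10] A. T. Bates and N. H. Buttimore, arXiv:hep-ph/0010014.

[11] M. Jacob and G. C. Wick, Ann. Phys. (N.Y.) **7**, 404 (1959).

[12] C. N. Yang, Phys. Rev. **74**, 764 (1948).

[13] G. Szegő, *Orthogonal Polynomials*, 4th ed. (American Mathematical Society, 1975).

[14] C. L. Siegel, Acta Math. **65**, 307 (1935); M. N. Kolountzakis and Sz. Gy. Révész, Proc. Amer. Math. Soc. **131**, 3423 (2003).
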